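\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Even order periodic operators at high energy]
{Even order periodic operators at high energy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Badanin and Korotyaev on the
operator of order $2p\ge4$ on the line with integrable periodic
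coefficients. At high energy a periodic change of variables turns the
equation into a constant system with blocks of size one or two. The
discriminant of one $2\times2$ block then gives: (1) the asymptotics of
the ramifications of the Lyapunov function, (2) the asymptotics of the
periodic and antiperiodic eigenvalues, (3) the bands, the gaps and the
multiplicity of the spectrum. Two slips in the original statement are
corrected.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $p\ge2$ and let $q_1,\dots,q_p$ be real functions in $L^1(\T)$,
$\T=\R/\Z$. We study the operator
\begin{equation}\label{H}
H=(-1)^p\frac{d^{2p}}{dt^{2p}}
+\sum_{j=0}^{p-1}\frac{d^j}{dt^j}\,q_{j+1}\frac{d^j}{dt^j}
\end{equation}
in $L^2(\R)$, defined by the form
\begin{equation}\label{form}
\int\Bigl(|y^{(p)}|^2+\sum_{j=0}^{p-1}(-1)^jq_{j+1}|y^{(j)}|^2\Bigr)dt
\end{equation}
on the Sobolev space $W_p^2(\R)$. The form is closed and semibounded,
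because on each period
$\sup|y^{(j)}|^2\le\ve\int|y^{(p)}|^2+C_\ve\int|y|^2$ for $j<p$ and any
$\ve>0$. The spectrum of $H$ at high energy was described by Badanin and
Korotyaev \cite{BK3}. Our aim is a simpler proof of their results under
the same assumptions.

Put $\N_p=\{1,\dots,p\}$. In terms of the quasi-derivatives
$y_1=y,y_2,\dots,y_{2p}$, the equation $Hy=\lambda y$ becomes
\begin{equation}\label{sys}
y_j'=y_{j+1},\qquad y_{2p+1-j}'=y_{2p+2-j}+(-1)^{p+1}q_jy_j,\qquad j\in\N_p,
\end{equation}
where $y_{2p+1}$ stands for $(-1)^p\lambda y_1$. We write this system as
$Y'=\cA(t,\lambda)Y$. Let $\cM(t,\lambda)$ be its fundamental matrix with
$\cM(0,\lambda)=I$. The {\it monodromy matrix}
$\cM(\lambda)=\cM(1,\lambda)$ is entire and is real for real $\lambda$.
Its eigenvalues, the {\it multipliers}, are the zeros in $\tau$ of
\[
D(\tau,\lambda)=\det(\cM(\lambda)-\tau I).
\]

Let $z=\lambda^{1/2p}$. By the {\it roots} we always mean the $2p$
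solutions of $\xi^{2p}=(-1)^p\lambda$. We number them so that
\[
\Re\xi_1\ge\dots\ge\Re\xi_{2p},\qquad \xi_{2p+1-j}=-\xi_j.
\]
For $\Im\lambda>0$ these are the numbers $z\omega_j$ of \cite{BK3}.
The first theorem is preliminary.

\begin{theorem}\label{T1}
The monodromy matrix is symplectic:
\begin{equation}\label{smp}
\cM^\top\cJ\cM=\cJ,\qquad
\cJ=\bigl((-1)^{j+1}\delta_{j+l,\,2p+1}\bigr)_{j,l=1}^{2p}=-\cJ^\top.
\end{equation}

i) The multipliers form pairs $\tau_j,\tau_j^{-1}$, $j\in\N_p$. The
numbers $\Delta_j=\frac12(\tau_j+\tau_j^{-1})$ are the branches of one
function $\Delta$, the Lyapunov function, analytic on a connected
$p$-sheeted Riemann surface. They satisfy
\begin{equation}\label{fac}
\frac{D(\tau,\lambda)}{(2\tau)^p}=\prod_{j=1}^p(\nu-\Delta_j(\lambda)),
\qquad \nu=\frac{\tau+\tau^{-1}}2,
\end{equation}
\begin{equation}\label{aD}
\Delta_j(\lambda)=\cosh\xi_j+O\bigl(|z|^{-1}e^{|\Re\xi_j|}\bigr)
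\quad\text{as}\quad|\lambda|\to\infty.
\end{equation}

ii) If a branch $\Delta_j$ is analytic at $\lambda\in\R$ and
$\Delta_j(\lambda)\in(-1,1)$, then $\Delta_j'(\lambda)\ne0$.

iii) The spectrum of $H$ is purely absolutely continuous, and
\[
\sigma(H)=\{\lambda\in\R:\Delta_j(\lambda)\in[-1,1]
\text{ for some }j\in\N_p\}.
\]
\end{theorem}

The periodic eigenvalues
$\lambda_0^+\le\lambda_2^-\le\lambda_2^+\le\dots$ are the zeros of
$D(1,\cdot)$, and the antiperiodic eigenvalues
$\lambda_1^-\le\lambda_1^+\le\lambda_3^-\le\dots$ are the zeros of
$D(-1,\cdot)$, both counted with multiplicity. The {\it ramifications}
are the zeros of the discriminant
\[
\rho=\prod_{1\le j<l\le p}(\Delta_j-\Delta_l)^2.
\]
A superscript $0$ refers to the case $q_1=\dots=q_p=0$. We use the notation
\[
c_k=\cos\frac{\pi k}{2p},\qquad
r_{k,n}^0=(-1)^k\Bigl(\frac{\pi n}{c_k}\Bigr)^{2p},\qquad
\hat q_{p,n}=\int_0^1q_p(t)e^{-2\pi int}dt.
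\]
We fix any small $\beta>0$ and surround $r_{k,n}^0$ by the domain
\[
\cU_{k,n}=\bigl\{(-1)^kw^{2p}:|w-\pi n/c_k|<\beta\bigr\},
\qquad 0\le k<p,\quad n\in\N.
\]
The next two theorems are the main results.

\begin{theorem}\label{T2}
i) The function $\rho$ is entire and real on $\R$, and
\begin{equation}\label{aro}
\rho(\lambda)=\rho^0(\lambda)\bigl(1+O(|z|^{-1})\bigr)
\quad\text{as}\quad|\lambda|\to\infty,\quad
\lambda\notin\bigcup_{k\in\N_{p-1},\,n\in\N}\cU_{k,n}.
\end{equation}

ii) The zeros of $\rho$, counted with multiplicity, can be labeled
$r_{k,0}^+,r_{k,n}^\pm$, $(k,n)\in\N_{p-1}\times\N$, so that, as
$n\to\infty$,
\begin{equation}\label{rnn}
r_{k,n}^\pm=(-1)^k\Bigl(\frac{\pi n}{c_k}\Bigr)^{2p}
\biggl(1+\frac{c_k^2}{(\pi n)^2}\Bigl[(-1)^{p+1}\hat q_{p,0}
\pm\frac{|\hat q_{p,n}|}{c_k}+O\Bigl(\frac1n\Bigr)\Bigr]\biggr).
\end{equation}
\end{theorem}

\noindent{\bf Remark.} This statement differs from Theorem 1.2 in the
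arXiv version of \cite{BK3} in two places. Both changes are necessary.

1) There \eqref{aro} is claimed whenever $|\lambda-r_{k,n}^0|>1$ for all
$k,n$, although the proof uses the domains $\cU_{k,n}$. The claim fails
for $p=2$, $q_1=0$, $q_2=1$. In this case $\rho$ vanishes at
$-(2\pi^2n^2-\frac12)^2$, while $r_{1,n}^0=-4\pi^4n^4$.

2) There \eqref{rnn} has $c_k|\hat q_{p,n}|$ in place of
$|\hat q_{p,n}|/c_k$. The two versions are incompatible if
$n\hat q_{p,n}$ is unbounded. The slip occurs at the end of the proof in
\cite{BK3}, when a correct formula for $(r_{k,n}^\pm)^{1/2p}$ is raised
to the power $2p$. For $p=2$ the splitting term in \eqref{rnn} has size
$2\sqrt2(\pi n)^2|\hat q_{2,n}|$, in agreement with \cite{BK2}.

\begin{theorem}\label{T3}
i) For some $n_0\in\N$ the branch $\Delta_p$ is real analytic on
$(\lambda_{n_0}^+,\infty)$ and
$\lambda_{n_0}^+<\lambda_{n_0+1}^-\le\lambda_{n_0+1}^+
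<\lambda_{n_0+2}^-\le\dots$.
For $n\ge n_0$ we have $\Delta_p(\lambda_n^\pm)=(-1)^n$, the spectrum
fills $[\lambda_n^+,\lambda_{n+1}^-]$ with multiplicity $2$, and
$(\lambda_n^-,\lambda_n^+)$ is either empty or a gap. In particular,
these are all the bands beyond $\lambda_{n_0}^+$.

ii) As $n\to\infty$,
\begin{equation}\label{eln}
\lambda_n^\pm=(\pi n)^{2p}\biggl(1+\frac1{(\pi n)^2}
\Bigl[(-1)^{p+1}\hat q_{p,0}\pm|\hat q_{p,n}|
+O\Bigl(\frac1n\Bigr)\Bigr]\biggr).
\end{equation}
\end{theorem}

\begin{corollary}\label{C}
Let $0<\alpha<1$ and let $|\hat q_{p,n}|\ge n^{-\alpha}$ along a sequence
$n\to\infty$. Then for all large $n$ in this sequence the gap
$(\lambda_n^-,\lambda_n^+)$ is open and all $r_{k,n}^\pm$ are real.
Moreover, $\lambda_n^+-\lambda_n^-$ and $|r_{k,n}^+-r_{k,n}^-|$ tend to
infinity along the sequence.
\end{corollary}

We turn to earlier work. The case $p=2$ was treated in \cite{BK1},
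\cite{BK2}, and the Lyapunov function of a matrix Schr\"odinger operator
in \cite{CK}. The proof in \cite{BK3} rests on Birkhoff's method
\cite{Na}, which gives solutions that are analytic in each half-plane and
represents $\cM$ by a matrix with exponentially large and small entries.
That proof also needs a separate study of a comparison operator,
Gershgorin's theorem, two Schur complements and a cluster decomposition of
the ramifications. Later papers on higher order operators, such as
\cite{BK4}, \cite{Bo}, \cite{Pa}, start from Birkhoff's solutions as well.

We estimate a logarithm of $\cM$ instead. One contraction argument gives a
block diagonal logarithm, in which the large parameter enters additively
and the blocks have size at most two. After that we need only the
quadratic formula and Rouch\'e's theorem. Eigenvalues and ramifications
come from the same computation, with $k=0$ and $k\ge1$ respectively.

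The tools are not new. Lemma \ref{red} is a form of the Floquet--Lyapunov
reduction, or of Krylov--Bogolyubov averaging, see \cite{YS}, \cite{Ba2}.
Its fixed point equation is that of the method of similar operators of
Friedrichs, Turner and Baskakov \cite{Ba1}, \cite{BKU}. Polyakov \cite{Po}
applied this method to even order operators in $L^2$. Here it is applied
to the finite system \eqref{sys} in $L^1(\T)$, where its constants do not
depend on $\lambda$. Reduction to a $2\times2$ matrix is familiar for the
Hill operator \cite{DM}. The system \eqref{sys} and the diagonalization of
its free part are as in \cite{BK3}, and connectedness is proved as in
\cite{Pa}. Lemma \ref{basic} and parts ii), iii) of Theorem \ref{T1} are
standard, and we include their proofs for completeness.

The paper is organized as follows. Sect.~2 describes the roots. In Sect.~3
we reduce the system to constant coefficients. In Sect.~4 we obtain rough
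asymptotics of the multipliers and prove Theorem \ref{T1}. In Sect.~5 we
prove Theorems \ref{T2}, \ref{T3} and Corollary \ref{C}.

\section{Properties of the unperturbed operator}

The unperturbed multipliers are $e^\xi$, where $\xi$ runs over the roots.
For $|k|\le p$ and $w\in\C$ put $s_k=\sin\frac{\pi k}{2p}$ and
$\zeta_k^\pm=w(s_k\pm ic_k)$. These numbers are roots for
$\lambda=(-1)^kw^{2p}$, and
\begin{equation}\label{pair}
\zeta_k^+-\zeta_k^-=2ic_kw,\qquad \zeta_k^+\zeta_k^-=w^2.
\end{equation}
Fix a large $R$ and set
\[
S=\{w:\Re w>R,\ |\Im w|<1\},\qquad
\Lambda_\sigma=\{(-1)^\sigma w^{2p}:w\in S\},\quad\sigma=0,1.
\]
The sets $\Lambda_0,\Lambda_1$ are disjoint, and $w$ is a conformal
coordinate on each of them.

We divide the roots into {\it groups}. If
$\lambda=(-1)^\sigma w^{2p}\in\Lambda_\sigma$, the groups are the sets
$\{\zeta_k^+,\zeta_k^-\}$ with $|k|\le p$, $k\equiv\sigma\pmod2$. Such a
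set is a pair for $|k|<p$ and a single root for $k=\pm p$. If
$\lambda\notin\Lambda_0\cup\Lambda_1$, each root is a group by itself.

\begin{lemma}\label{geo}
Let $|\lambda|$ be large.

i) Every ordered pair of distinct roots equals $(\zeta_k^+,\zeta_k^-)$ for
exactly one $(k,w)$ with $|k|<p$, $w^{2p}=(-1)^k\lambda$. Reversing the
order replaces $(k,w)$ by $(-k,-w)$. The two roots are opposite iff $k=0$.

ii) Real parts of roots from different groups differ by at least
$2c_{p-1}$. If $\lambda\notin\Lambda_0$, then $|\Re\xi|\ge1$ for all roots.

iii) We have $\Re\xi_{p-1}\ge c_{p-1}|z|$ and $\Re\xi_p\ge0$.

iv) There is $c=c(\beta)>0$ such that
\begin{equation}\label{sep}
|e^\xi-e^\eta|\ge c\max\{|e^\xi|,|e^\eta|\}
\end{equation}
for distinct roots $\xi\ne-\eta$ if $\lambda$ lies outside all
$\cU_{k,n}$ with $k\ge1$, and for $\xi=-\eta$ if $\lambda$ lies outside
all $\cU_{0,n}$.
\end{lemma}

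\begin{proof}
i) The quotient $\zeta_k^+/\zeta_k^-=-e^{-i\pi k/p}$ runs once over the
roots of unity of degree $2p$ other than $1$. So the pair determines $k$,
and then $w$. The rest is clear from the definition.

ii) In $\Lambda_\sigma$ we have
\begin{equation}\label{re}
\Re\zeta_k^\pm=s_k\Re w+O(1),
\end{equation}
and $s_k$ increases strictly with $k$. Otherwise, write two given roots as
in i), in the order for which $\Re w\ge0$. Then $w\notin S$, so
$|\Im w|\ge1$, and \eqref{pair} gives the first claim. The same argument
with $k=0$ gives the second.

iii) The roots are equally spaced on a circle of radius $|z|$. At most two
of them, opposite to each other, make an angle less than $\pi/2p$ with the
imaginary axis. Finally, $\sin(\pi/2p)=c_{p-1}$.

iv) By i) and \eqref{pair}, the distance from $\xi-\eta=2ic_kw$ to
$2\pi i\Z$ is at least $2c_{p-1}\beta$.
\end{proof}

We have $D^0(\pm1,\lambda)=\prod_\xi(e^\xi\mp1)$. Lemma \ref{geo} i) and
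the identity
$\cosh\xi-\cosh\eta=2\sinh\frac{\xi+\eta}2\sinh\frac{\xi-\eta}2$ give
\[
|\rho^0(\lambda)|=2^{p(p-1)}\prod_{k=1}^{p-1}\
\prod_{w^{2p}=(-1)^k\lambda}|\sin c_kw|.
\]
Thus the zeros of $\rho^0$ are $0$, of order $p-1$, and a double zero
$r_{k,n}^0$ for each $(k,n)\in\N_{p-1}\times\N$. The zeros of
$D^0((-1)^n,\cdot)$ are the double zeros $(\pi n)^{2p}$, $n\ge1$, of the
given parity, and the simple zero $0$ in the periodic case.

A half-open interval of length $\pi$ contains at most $p$ of the points
$\pi n/c_k$, $0\le k<p$. Since $\beta$ is small, there are arbitrarily
large circles $|\lambda|=\mathrm{const}$ that meet no $\cU_{k,n}$. We call
them {\it admissible}.

\section{Fundamental solutions}

For $\theta\in\R$ let $H(\theta)$ be the self-adjoint operator in
$L^2(0,1)$ defined by the form \eqref{form} on the functions
$y\in W_p^2(0,1)$ with $y^{(j)}(1)=e^{i\theta}y^{(j)}(0)$, $0\le j<p$.

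\begin{lemma}\label{basic}
i) Identity \eqref{smp} holds, and $D(\tau,\lambda)/(2\tau)^p$ is a monic
polynomial of degree $p$ in $\nu$. Its coefficients are entire in
$\lambda$ and real on $\R$.

ii) $\dim\ker(H(\theta)-\lambda)=\dim\ker(\cM(\lambda)-e^{i\theta}I)$. In
particular, a multiplier of modulus $1$ exists only for real $\lambda$.

iii) For $\tau=\pm1$ the order of a zero $\lambda$ of $D(\tau,\cdot)$
equals $\dim\ker(\cM(\lambda)-\tau I)$.
\end{lemma}

\begin{proof}
i) The only nonzero entries of $\cJ\cA$ off the diagonal are the numbers
$(-1)^{j+1}$ at the places $(j,2p+2-j)$. Hence $\cJ\cA$ is symmetric, and
$\cM^\top(t,\lambda)\cJ\cM(t,\lambda)$ does not depend on $t$. This proves
\eqref{smp}. So $D(\tau,\lambda)=\tau^{2p}D(\tau^{-1},\lambda)$, which
gives the rest.

ii) Extend $y$ to $\R$ by $y(t+1)=e^{i\theta}y(t)$. Then $y$ is an
eigenfunction iff it solves $Hy=\lambda y$ in the sense of distributions,
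that is, iff $y=y_1$ for a solution of \eqref{sys} with
$Y(1)=e^{i\theta}Y(0)$.

iii) Let $K=\ker(\cM(\lambda)-\tau I)$. By \eqref{smp}, the rows
$v^\top\cJ$, $v\in K$, form the left kernel. Let a dot denote
$\partial/\partial\lambda$ and let $e_1$ be the first basis vector.
Integrating
$(\cM^\top\cJ\dot\cM)'=(-1)^p\cM^\top e_1e_1^\top\cM$ we get
\[
\tau v^\top\cJ\dot\cM(\lambda)v
=(-1)^p\int_0^1\bigl(e_1^\top\cM(t,\lambda)v\bigr)^2dt\ne0
\]
for real $v\in K\setminus\{0\}$. Since $\lambda$ is real, $\dot\cM$
therefore induces an isomorphism from the kernel onto the cokernel. Hence
the determinant vanishes exactly to order $\dim K$.
\end{proof}

The next lemma is the main step. Its constants do not depend on the size
of $B$. For matrices we use the norm $|F|=\sum|F_{jl}|$.

\begin{lemma}\label{red}
Let $\delta>0$ and $B=\diag(b_1,\dots,b_N)$. Suppose that the indices are
divided into groups, with $|b_j-b_l|\le4$ inside a group and
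$|\Re(b_j-b_l)|\ge\delta$ for different groups. For a matrix function
$F\in L^1(\T)$ let $\Pi F$ be the block diagonal part of $\int_0^1F\,dt$.

There is $\gamma>0$, depending only on $\delta$, with the following
property. If $V\in L^1(\T)$ and $\ve=\|V\|_1\le1/(6\gamma)$, then the
monodromy matrix of $x'=(B+V)x$ is similar to $e^{B+C}$, where $C$ is
block diagonal and
\[
|C-\Pi V|\le6\gamma\ve^2.
\]
\end{lemma}

\begin{proof}
Let $f\in L^1(\T)$ and $f_0=\int_0^1f\,dt$. If $|\Re b|\ge\delta$, then
\[
u(t)=\int_0^1\frac{e^{bs}}{1-e^b}\,f(t-s)\,ds
\]
is a periodic solution of $u'-bu=f$, and the kernel is bounded by
$(1-e^{-\delta})^{-1}$. If $|b|\le4$, then
\[
u(t)=\int_0^1\frac{e^{bs}-1}{1-e^b}\,\bigl(f(t-s)-f_0\bigr)ds
\]
is a periodic solution of $u'-bu=f-f_0$. This kernel is also bounded,
because $4<2\pi$ and the singularity at $b=0$ is removable. Apply these
formulas to the entries $F_{jl}$ with $b=b_j-b_l$. We obtain a linear map
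$\Gamma$ into absolutely continuous periodic matrices such that
\begin{equation}\label{hom}
(\Gamma F)'-[B,\Gamma F]=F-\Pi F,\qquad
\|\Gamma F\|_\infty\le\gamma\|F\|_1.
\end{equation}

Consider in $L^1(\T)$ the equation
\begin{equation}\label{fix}
F=V+V\,\Gamma F-(\Gamma F)\,\Pi F.
\end{equation}
On the ball $\|F\|_1\le2\ve$ the right side differs from $V$ by at most
$6\gamma\ve^2\le\ve$ and has Lipschitz constant at most $5\gamma\ve<1$.
So there is a solution with $\|F-V\|_1\le6\gamma\ve^2$. Put $C=\Pi F$ and
$G=I+\Gamma F$. Then $G$ is periodic, and it is invertible since
$\|\Gamma F\|_\infty\le1/3$. By \eqref{hom} and \eqref{fix},
\[
G'-[B,G]=F-C=VG-GC.
\]
This says that $G(t)e^{(B+C)t}$ is a fundamental matrix of $x'=(B+V)x$.
The monodromy matrix is therefore $G(0)e^{B+C}G(0)^{-1}$.
\end{proof}

\begin{lemma}\label{blocks}
For large $|\lambda|$ the matrix $\cM(\lambda)$ is similar to $e^A$, where
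$A$ is block diagonal with one block for each group of roots. The block of
a single root $\xi$ is $\xi+O(|z|^{-1})$. The block of a pair
$\zeta_\pm=\zeta_k^\pm$ is
\begin{equation}\label{Ak}
\begin{pmatrix}\zeta_+-2\pi in&0\\0&\zeta_-\end{pmatrix}
+\frac{(-1)^{p+1}}{2p}
\begin{pmatrix}
\zeta_+^{-1}\hat q_{p,0}&\zeta_+^{-p}\zeta_-^{p-1}\hat q_{p,n}\\[3pt]
\zeta_-^{-p}\zeta_+^{p-1}\overline{\hat q_{p,n}}&\zeta_-^{-1}\hat q_{p,0}
\end{pmatrix}+O(|z|^{-2}),
\end{equation}
where $n$ is an integer with $|c_k\Re w-\pi n|\le\pi/2$.
\end{lemma}

\begin{proof}
Introduce unknowns $x_\xi$, indexed by the roots, by
\[
y_m=\sum_\xi\xi^{m-1}x_\xi,\qquad
x_\xi=\frac1{2p}\sum_{m=1}^{2p}\xi^{1-m}y_m.
\]
Then \eqref{sys} becomes $x_\xi'=\xi x_\xi+\sum_\eta W_{\xi\eta}x_\eta$,
where, in the norm of $L^1(\T)$,
\[
W_{\xi\eta}=\frac{(-1)^{p+1}}{2p}\sum_{m=1}^p\xi^{m-2p}\eta^{m-1}q_m
=\frac{(-1)^{p+1}}{2p}\,\xi^{-p}\eta^{p-1}q_p+O(|z|^{-3}).
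\]
In each pair, with its own $n$, substitute
$x_{\zeta_+}=e^{2\pi int}\tilde x_{\zeta_+}$. This does not change the
monodromy matrix. It replaces the diagonal entry $\zeta_+$ by
$\zeta_+-2\pi in$, and it multiplies the corresponding row of $W$ by
$e^{-2\pi int}$ and the column by $e^{2\pi int}$. We get a system
$x'=(B+V)x$ with $\|V\|_1=O(|z|^{-1})$. Inside a pair the entries of $B$
differ by $2i(c_kw-\pi n)$, which has modulus less than $4$. By Lemma
\ref{geo} ii), Lemma \ref{red} applies with $\delta=2c_{p-1}$. It gives
$A=B+\Pi V+O(|z|^{-2})$, which is the claim.
\end{proof}

\section{Properties of the multipliers}

\begin{lemma}\label{rough}
i) For large $|\lambda|$ the multipliers, counted with multiplicity, can
be labeled by the roots so that
\begin{equation}\label{at}
\tau(\xi)=e^\xi\bigl(1+O(|z|^{-1})\bigr).
\end{equation}
The numbers $\tau_j=\tau(\xi_j)$, $j\in\N_p$, contain one member of each
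reciprocal pair.

ii) Asymptotics \eqref{aro} holds. If an admissible circle is large, then
each of $\rho$, $D(1,\cdot)$, $D(-1,\cdot)$ has as many zeros inside it as
its unperturbed counterpart.
\end{lemma}

\begin{proof}
i) By the quadratic formula, the eigenvalues of a $2\times2$ matrix
$(a_{jl})$, suitably ordered, lie within $|a_{12}a_{21}|^{1/2}$ of
$a_{11}$ and $a_{22}$. So Lemma \ref{blocks} gives \eqref{at}. The
multipliers split into reciprocal pairs by Lemma \ref{basic} i). For
$j<l\le p$ the product $\tau_j\tau_l$ is exponentially large by Lemma
\ref{geo} iii), so $\tau_j$ and $\tau_l$ belong to different pairs.

ii) The function $\rho$ is the discriminant of the polynomial in Lemma
\ref{basic} i). Hence it is entire and real on $\R$. For $j<l\le p$ we have
\begin{equation}\label{dif}
\Delta_j-\Delta_l=\tfrac12(\tau_j-\tau_l)(1-\tau_j^{-1}\tau_l^{-1}),
\end{equation}
and the last factor is exponentially close to $1$. On the set in
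\eqref{aro}, estimates \eqref{sep} and \eqref{at} give
$\tau_j-\tau_l=(e^{\xi_j}-e^{\xi_l})(1+O(|z|^{-1}))$. This proves
\eqref{aro}. On an admissible circle, \eqref{sep} with $\eta=-\xi$ implies
$|e^\xi\mp1|\ge\frac c2\max\{|e^\xi|,1\}$. Therefore
\[
D(\pm1,\lambda)=\prod_\xi(\tau(\xi)\mp1)
=D^0(\pm1,\lambda)\bigl(1+O(|z|^{-1})\bigr)
\]
there. It remains to apply Rouch\'e's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
i) Identities \eqref{smp}, \eqref{fac} follow from Lemma \ref{basic}, and
\eqref{aD} follows from \eqref{at}. Since $\rho\not\equiv0$, the zeros of
\eqref{fac} define a $p$-sheeted Riemann surface. On a large admissible
circle, \eqref{sep} and \eqref{at} show that $\tau(\xi)$ is simple and is
the only multiplier with $|\tau e^{-\xi}-1|<c/2$. So it depends
continuously on $\xi$. One turn of $\lambda$ multiplies $\xi$ by
$e^{i\pi/p}$. Hence continuation along the circle carries any multiplier
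into any other, and the surface is connected.

ii) If $\Delta_j'(\lambda)=0$, then $\Delta_j$ takes values in $(-1,1)$ at
some nonreal points near $\lambda$. This contradicts Lemma \ref{basic} ii).

iii) The transform $y\mapsto\sum_me^{-im\theta}y(t+m)$ splits the form
\eqref{form}, so $H$ is unitarily equivalent to the direct integral of
$H(\theta)$ over $[0,2\pi)$, see \cite[Sect.~XIII.16]{RS}. After the
substitution $y=e^{i\theta t}u$ the forms of $H(\theta)$ have the common
domain $W_p^2(\T)$ and are polynomial in $\theta$, with the leading part
$\|u^{(p)}\|^2$. Thus they define a self-adjoint holomorphic family of
type (B) with compact resolvent. By the Rellich--Kato theorem
\cite[Th.~VII.3.9, Rem.~VII.4.22]{Ka}, such a family has an orthonormal
basis of eigenvectors which, together with the eigenvalues $E_m(\theta)$,
are analytic in $\theta\in\R$. So $H$ is equivalent to the direct sum of
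the multiplications by $E_m$ in $L^2(0,2\pi)$.

No $E_m$ is constant, since there are only $2p$ multipliers at each
$\lambda$. Changing the variable on the intervals of monotonicity of
$E_m$, we see that the spectrum is purely absolutely continuous. By Lemma
\ref{basic} ii), its multiplicity at almost every $\lambda$ is
\begin{equation}\label{mult}
\#\{(m,\theta):E_m(\theta)=\lambda\}
=\sum_{|\tau|=1}\dim\ker(\cM(\lambda)-\tau I).
\end{equation}
The union of the ranges of the $E_m$ is the set of $\lambda$ having a
multiplier of modulus $1$. This set is closed, so it equals $\sigma(H)$.
\end{proof}

\section{Asymptotics}

Let $0\le k<p$, $w\in S$ and $\lambda=(-1)^kw^{2p}$. For the two
multipliers $\tau_\pm=\tau(\zeta_k^\pm)$ put
\[
g_k(w)=-\frac{(\tau_+-\tau_-)^2}{4\tau_+\tau_-}.
\]
By \eqref{re} and \eqref{at}, locally in $w$ these two multipliers are
separated from all the others by two circles $|\tau|=\mathrm{const}$. By
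the residue theorem, $\tau_++\tau_-$ and $\tau_+\tau_-$ are analytic in
$S$ and real for real $w$. The same is then true of $g_k$.

\begin{lemma}\label{zeros}
For large $n$ the function $g_k$ has exactly two zeros $w_{k,n}^\pm$,
counted with multiplicity, in the part of $S$ where
$|c_k\Re w-\pi n|\le\pi/2$. They satisfy
\begin{equation}\label{wkn}
c_kw_{k,n}^\pm=\pi n+
\frac{(-1)^{p+1}c_k^2\hat q_{p,0}\pm c_k|\hat q_{p,n}|}{2p\pi n}+O(n^{-2}).
\end{equation}
They are real and distinct if $n|\hat q_{p,n}|$ exceeds a certain constant.
\end{lemma}

\begin{proof}
Put
\[
u=c_kw-\pi n,\qquad a=\frac{(-1)^{p+1}c_k^2\hat q_{p,0}}{2p\pi n},\qquad
f=\frac{c_k|\hat q_{p,n}|}{2p\pi n}.
\]
Then $|u|<2$ and $w^{-1}=c_k/(\pi n)+O(n^{-2})$. Let $(a_{jl})$ be the
block \eqref{Ak} and let $\mu_\pm$ be its eigenvalues, so that
$\tau_\pm=e^{\mu_\pm}$. Then
\[
g_k=\sin^2\sqrt h,\qquad
h=-\tfrac14(\mu_+-\mu_-)^2=-\tfrac14(a_{11}-a_{22})^2-a_{12}a_{21}.
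\]
Identities \eqref{pair} give $\zeta_+^{-1}-\zeta_-^{-1}=-2ic_k/w$ and
$\zeta_+\zeta_-=w^2$. Hence
\[
a_{11}-a_{22}=2i(u-a)+O(n^{-2}),\qquad
a_{12}a_{21}=f^2+O(n^{-2}f+n^{-4}).
\]
With $h_0=(u-a-f)(u-a+f)$ we obtain
\begin{equation}\label{hh}
|h-h_0|\le Cn^{-2}\bigl(|u-a|+f+n^{-2}\bigr).
\end{equation}

Let $\Omega$ be the union of the two discs $|u-a\mp f|<Kn^{-2}$, where
$K\ge1$ is a constant. Outside $\Omega$ both factors of $h_0$ have modulus
at least $Kn^{-2}$, and the larger one has modulus at least
$\max\{|u-a|,f,n^{-2}\}$. So \eqref{hh} gives
\[
|h-h_0|\le\frac{3C}K\,|h_0|\le\frac12\,|h_0|\quad\text{outside }\Omega,
\]
once we fix $K\ge6C$. Thus $h\ne0$ there. Since also $|h|<\pi^2$ for large
$n$, the function $g_k$ has no zeros outside $\Omega$.

On $\partial\Omega$ we have $h=O(n^{-2})$, so $g_k=h(1+O(n^{-2}))$ and
$|g_k-h_0|<|h_0|$. By Rouch\'e's theorem, $g_k$ and $h_0$ have equally
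many zeros in each component of $\Omega$. If the discs are disjoint, each
contains one zero of $g_k$, and this zero is real by symmetry. If they
meet, both zeros lie in a set of diameter at most $4Kn^{-2}$. In either
case \eqref{wkn} follows.
\end{proof}

Raising \eqref{wkn} to the power $2p$, we get for every $0\le k<p$
\begin{equation}\label{pow}
(-1)^k(w_{k,n}^\pm)^{2p}=r_{k,n}^0\biggl(1+
\frac{(-1)^{p+1}c_k^2\hat q_{p,0}\pm c_k|\hat q_{p,n}|}{(\pi n)^2}
+O(n^{-3})\biggr).
\end{equation}
These points lie in $\cU_{k,n}$. So they lie on the same side of a large
admissible circle as $r_{k,n}^0$.

\begin{proof}[Proof of Theorem \ref{T2}]
Part i) was established in the proof of Lemma \ref{rough}.

ii) Let $|\lambda|$ be large. By Lemma \ref{geo} ii) and \eqref{at},
multipliers from different groups have different moduli. So \eqref{dif}
shows that $\rho\ne0$ outside $\Lambda_0\cup\Lambda_1$. In
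$\Lambda_\sigma$ the pairs contained in $\{\xi_1,\dots,\xi_p\}$ are those
with $k\in\N_{p-1}$, $k\equiv\sigma\pmod2$. By \eqref{dif}, the quotient
of $|\rho|$ by the product of $|g_k|$ over these $k$ is locally bounded
above and away from zero. Hence $\rho$ and the product of these $g_k$ have
the same zeros, with the same multiplicities.

Take a large admissible circle. By Lemma \ref{zeros}, the zeros of $\rho$
outside it are the points $r_{k,n}^\pm=(-1)^k(w_{k,n}^\pm)^{2p}$, two for
each $r_{k,n}^0$ outside it, $k\ge1$. By Lemma \ref{rough} ii), the zeros
inside are exactly as many as the remaining labels. Finally, \eqref{pow}
is \eqref{rnn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $|\lambda|$ be large. By Lemma \ref{geo} ii), \eqref{re} and
\eqref{at}, a multiplier can have modulus $1$ only if
$\lambda=w^{2p}\in\Lambda_0$ and the multiplier belongs to the pair $k=0$.
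This pair is $\tau_p,\tau_p^{-1}$. So $\Delta_p=\frac12(\tau_++\tau_-)$ is
analytic in $\Lambda_0$ and real on the real axis, and
\[
\Delta_p=\cos w+O(|w|^{-1}),\qquad g_0=1-\Delta_p^2.
\]
Near $w=\pi n$ we have $\Delta_p+(-1)^n\ne0$. Hence, by \eqref{fac}, the
points $(w_{0,n}^\pm)^{2p}$ are zeros of $D((-1)^n,\cdot)$ with the same
multiplicities, and $D(\pm1,\cdot)$ have no other large zeros. All zeros
of $D(\pm1,\cdot)$ are real by Lemma \ref{basic} ii), and Lemma
\ref{rough} ii) counts those inside a large admissible circle. This
identifies the index: $\lambda_n^\pm=(w_{0,n}^\pm)^{2p}$ for large $n$,
provided $w_{0,n}^-\le w_{0,n}^+$. Putting the two zeros in this order
does not affect \eqref{wkn}. So \eqref{pow} with $k=0$ proves ii), and
also $\lambda_n^+<\lambda_{n+1}^-$.

On $(\lambda_n^+,\lambda_{n+1}^-)$ the function $1-\Delta_p^2$ has no
zeros, and it is positive at $w=\pi(n+\frac12)$. Thus on this whole
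interval there are exactly two multipliers of modulus $1$, and they are
simple. By \eqref{mult}, the spectrum fills the interval with multiplicity
$2$. If $\lambda_n^-<\lambda_n^+$, both points are simple zeros of
$1-\Delta_p^2$, so this function is negative between them. No multiplier
has modulus $1$ there, and $(\lambda_n^-,\lambda_n^+)$ is a gap. This
proves i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Along the sequence $n|\hat q_{p,n}|\to\infty$. By Lemma \ref{zeros}, the
zeros $w_{k,n}^\pm$, $0\le k<p$, are real and distinct for large $n$. By
\eqref{pow}, the distance between the corresponding values of $\lambda$
is at least a positive constant times $n^{2p-2-\alpha}$.
\end{proof}

\end{document}
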